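# The endpoint characterization of BMO from a single test set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accomazzo proved that an $L\log L$ endpoint estimate for the commutator of a homogeneous singular integral forces the symbol into BMO. We prove this by applying the estimate to one set, at one level, and evaluating at one point. The proof covers all dimensions and all orders at once. It uses no medians, no John–Strömberg theorem, no adjoint and no error terms. Two independent short arguments treat the weak type $(1,1)$ companion theorem and the case of complex symbols and rough kernels.

## 1. Statement and earlier work

Let $\Omega\in L^1(S^{n-1})$, let $K(u)=\Omega(u/|u|)|u|^{-n}$, and let $T$ be the singular integral with kernel $K(x-y)$. Fix an integer $k\ge1$ and a finite-valued $b\in L^1_{\rm loc}(\mathbb R^n)$. Up to sign, the $k$-th order commutator of $b$ and $T$ is given off the support of $f$ by
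$$Cf(x)=\int K(x-y)\,\bigl(b(y)-b(x)\bigr)^k f(y)\,dy .$$
We use only this formula. Cubes are closed with sides parallel to the axes, $b_Q$ is the mean of $b$ on $Q$, and $\|b\|_{\rm BMO}=\sup_Q|Q|^{-1}\int_Q|b-b_Q|$.

The endpoint estimate with constant $B>0$ is
$$|\{|Cf|>t\}|\le\int\phi_k\Bigl(\frac{B|f|}{t}\Bigr)\quad(t>0),\qquad \phi_k(s)=s(1+\log^+s)^k. \tag{1}$$

Call $E$ a *test set* if it is bounded and measurable and $b$ is bounded on it. Then $C\chi_E(x)$ converges absolutely for every $x\notin\overline E$. Put
$$\lambda_E(t)=|\{x\notin\overline E:\ |C\chi_E(x)|>t\}|.$$
Since $\phi_k(1)=1$, estimate (1) with $f=\chi_E$ and $t=B$ gives $\lambda_E(B)\le|E|$. This is all that we need.

**Theorem 1.** *Suppose that $\Omega$ is continuous and nonzero at some point, and that $b$ is real-valued. If $\lambda_E(B)\le |E|$ for every test set $E$, then*
$$\|b\|_{\rm BMO}\le 2(B/c)^{1/k},$$
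*where $c>0$ depends only on $\Omega$ and $n$. For the Hilbert kernel $K(u)=1/u$ one may take $c=1/4$.*

### Earlier results

Pérez [P] proved that, for Calderón–Zygmund operators, $b\in\rm BMO$ implies (1) with $B\lesssim\|b\|_{\rm BMO}^k$. Accomazzo [A] proved the converse, for real symbols, in two settings:

- the Hilbert transform and every $k$ [A, Theorems 1.2 and 2.3];
- $k=1$ and Lipschitz $\Omega$ with mean zero and $\Omega\ne0$ a.e., assuming (1) on characteristic functions for both $T$ and $T^*$ [A, Theorem 3.7].

Theorem 1 contains both, with the same dependence on $B$.

Guo, Lian and Wu [GLW] independently proved the first-order converse without the adjoint. Wen and Wu [WW] extended it to rough kernels and complex symbols.

Lower bounds for $L^p$ norms of commutators go back to Coifman, Rochberg and Weiss [CRW]. The median method for such bounds is due to Lerner, Ombrosi and Rivera-Ríos [LOR] and was streamlined by Hytönen [H]. Complex symbols with $k\ge2$ were treated by J. Li and K. Li [LL].

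### What is new

The main contribution is the proof of Theorem 1. The table lists what each argument needs in order to treat a given cube.

| Argument | Test functions | Further ingredients |
|---|---|---|
| [A], Hilbert transform | 4 | median, John–Strömberg theorem |
| [A], $\mathbb R^n$ | 2 | median, adjoint estimate, Lipschitz error terms |
| [GLW] | 2 | absorption of an error from the oscillation of the kernel |
| [LOR], [WW, §2] | 1 | median, rearrangements, John–Strömberg theorem |
| [H, §4], transferred to the endpoint | 2 | median, change of centre from median to mean |
| Section 2 below | 1 | none of these |

The shortest earlier route that I know is Hytönen's. It takes a median $m$ of $b$ on a distant cube. It bounds $\int_Q(b-m)_+^k$ with one pair of sets and $\int_Q(b-m)_-^k$ with another. The two bounds are added, and $m$ is then exchanged for $b_Q$.

I keep the basic observation of [LOR] and [H]: the integrand has constant sign when $b(x)$ and $b(y)$ lie on opposite sides of a level. The change is to take $b_Q$ itself as the level. Since
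$$\int_Q(b-b_Q)_+=\int_Q(b-b_Q)_-=\frac12\int_Q|b-b_Q|, \tag{2}$$
either side alone determines the mean oscillation. The distant cube therefore need not be bisected, because whichever side is larger there will do. This removes the median, the second test and the change of centre, and needs no theorem about BMO in their place. Identity (2) is classical. Bastero, Milman and Ruiz [BMR] used it for commutators of maximal functions.

Section 2 is the complete proof of Theorem 1. Section 3 gives a short proof of the remaining theorem of [A]. Section 4 allows complex symbols and arbitrary nonzero $\Omega\in L^1$, at every order. For $k\ge2$ I have not found that endpoint statement in the literature.

## 2. Proof of Theorem 1

**The distant cube.** Let $\Omega$ be continuous and nonzero at $e$. Multiplying $K$ by a constant of modulus one, we may assume $K(e)>0$. Choose $r>0$ so that $U=e+[-2r,2r]^n$ omits the origin and $|K-K(e)|\le K(e)/2$ on $U$. Put $c=r^nK(e)/2$.

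For a cube $Q$ of side $\ell$, let $P=3Q+(\ell/r)e$, where $3Q$ is the concentric triple. If $x\in P$ and $y\in Q$, then $x-y\in(\ell/r)U$. So $P$ is disjoint from $Q$ and, by homogeneity,
$$|P|>2|Q|,\qquad \operatorname{Re}K(x-y)\ge \frac{c}{|Q|}\quad(x\in P,\ y\in Q). \tag{3}$$
For $K(u)=1/u$ and $Q=[a,a+\ell]$, we can instead take $P=(a+\ell,a+4\ell)$, and (3) holds with $c=1/4$.

**The test.** Replacing $b$ by $\pm(b-b_Q)$ does not affect the hypothesis. So we may assume that $b_Q=0$ and that $b\le0$ on at least half of $P$. For $N>0$ let
$$E=\{y\in Q:\ 0<b(y)<N\}.$$
Since $\lambda_E(B)\le|E|<|P|/2$, there is a point $x\in P$ with $b(x)\le0$ and $|C\chi_E(x)|\le B$. At this point, (3) gives
$$B\ \ge\ \int_E \operatorname{Re}K(x-y)\,\bigl(b(y)-b(x)\bigr)^k\,dy\ \ge\ \frac{c}{|Q|}\int_E b^k .$$
Let $N\to\infty$. By (2) and Hölder's inequality,
$$\frac1{|Q|}\int_Q|b|=\frac2{|Q|}\int_Q b_+\le 2\Bigl(\frac1{|Q|}\int_Q b_+^k\Bigr)^{1/k}\le2(B/c)^{1/k}.\qquad\blacksquare$$

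**Remarks.**

1. The cutoff $N$ serves only to avoid assuming $b\in L^k_{\rm loc}$. When $b\in L^k_{\rm loc}$ and (1) holds for all bounded sets, take $E=Q\cap\{b>0\}$.

2. It is enough to assume (1) for $f\in C_c^\infty$, with $b\in L^k_{\rm loc}$ so that it makes sense. Indeed, let $f_j$ be standard mollifications of $\chi_E$. Dominated convergence gives $Cf_j\to C\chi_E$ a.e. off $\overline E$, and Fatou's lemma gives $\lambda_E(t)\le\phi_k(B/t)|E|$.

## 3. Weak type $(1,1)$

The next statement contains [A, Theorem 3.2]. The norm bound there must be read modulo constants, since adding a constant to $b$ does not change the commutator.

**Theorem 2.** *Let $k=1$, let $\Omega$ be continuous and nonzero at some point, and let $b$ be real or complex. Suppose that $\lambda_E(t)\le B|E|/t$ for all test sets $E$ and all $t>0$. Then there is a constant $\alpha$ with $\|b-\alpha\|_\infty\le4B/c$, where $c=r^nK(e)/2$ is as in Section 2.*

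*Proof.* Besides (3), the construction of $P=3Q+(\ell/r)e$ gives $|K(x-y)|\le3c/|Q|$ on $P\times Q$.

Let $\alpha\ne\beta$ lie in the essential range of $b$, and put $d=|\alpha-\beta|$. It suffices to show that $d\le 4B/c$. Take $Q$ so large that it meets both $\{|b-\alpha|<d/12\}$ and $\{|b-\beta|<d/12\}$ in positive measure.

Every complex number is at distance at least $d/2$ from $\alpha$ or from $\beta$. By symmetry, we may assume that $|b(x)-\alpha|\ge d/2$ on at least half of $P$. For these $x$, and for $E=Q\cap\{|b-\alpha|<d/12\}$,
$$|C\chi_E(x)|\ge\frac d2\Bigl|\int_EK(x-y)\,dy\Bigr|-\frac{3c}{|Q|}\int_E|b-\alpha|\ >\ \frac{cd\,|E|}{4|Q|}=:t .$$
Hence $|Q|<|P|/2\le\lambda_E(t)\le 4B|Q|/(cd)$. $\blacksquare$

## 4. Complex symbols and rough kernels

**Theorem 3.** *Let $\Omega\in L^1(S^{n-1})$ be nonzero on a set of positive measure. Both $\Omega$ and $b$ may be complex. If*
$$\lambda_E(t)\le B|E|/t\qquad\text{for all test sets $E$ and all } t\ge B, \tag{4}$$
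*then $\|b\|_{\rm BMO}\le A(\Omega,n,k)\,B^{1/k}$.*

Condition (4) follows from (1), because $\phi_k(s)=s$ for $s\le1$. By Chebyshev's inequality it also follows from $\|C\|_{L^p\to L^p}\le B$. So, for homogeneous kernels and without weights, Theorem 3 includes both the first-order endpoint theorem of [WW] and the higher-order $L^p$ theorem of [LL].

As in [H] and [LL], we compare the kernel with a constant near a Lebesgue point. The following lemma replaces the extremal polynomial, the duality argument and the case analysis of [LL]. Testing against conjugates of the symbols appears, for a different problem, in [HLO].

**Lemma.** *Let $g$ be a bounded complex function on a probability space, with $\int g=0$ and $\|g\|_k=1$. Put $f_j=\bar g^{\,j}(1+|g|)^{-k}$ for $0\le j\le k$, so that $|f_j|\le1$. Then for every $z\in\mathbb C$,*
$$\max_j\Bigl|\int(g-z)^kf_j\Bigr|\ge18^{-k}(1+|z|)^k .$$

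*Proof.* Let $m$ be the maximum. Expanding $(\bar g-\bar z)^k$ gives
$$I:=\int\frac{|g-z|^{2k}}{(1+|g|)^k}=\sum_{j=0}^k\binom kj(-\bar z)^{k-j}\int(g-z)^kf_j\ \le\ (1+|z|)^km .$$
Let $D=\|g-z\|_k$. Then $|z|=|\int(g-z)|\le D$ and $1\le D+|z|\le 2D$, so $1+|z|\le3D$. By Cauchy–Schwarz, $D^{2k}\le I\int(1+|g|)^k\le2^kI$. Therefore
$$(1+|z|)^{2k}\le 18^kI\le18^k(1+|z|)^km.\qquad\blacksquare$$

*Proof of Theorem 3.* Choose a Lebesgue point $e\neq0$ of $K$ with $K(e)\ne0$. Dividing $K$ by $K(e)$ and $B$ by $|K(e)|$, we may assume $K(e)=1$. Choose $r>0$ so that $V=e+[-r,r]^n$ omits the origin and
$$\int_V|K-1|\le\tfrac14\,36^{-k}r^n. \tag{5}$$
Condition (4) is invariant under translations and dilations of $b$. So it suffices to bound the mean oscillation on $Q=[0,r]^n$. Put $P=Q+e$. Then $P-Q=V$, and $P$ is disjoint from $Q$.

Let $S=\{y\in Q:|b(y)|\le N\}$, with $N$ so large that $|S|>0$. Define $M\ge0$ by $|S|M^k=\int_S|b-b_S|^k$. We claim that
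$$|S|M^k\le1536\,(k+1)\,18^kB. \tag{6}$$
As $N\to\infty$ we have $b_S\to b_Q$, so Fatou's lemma then gives the same bound for $\int_Q|b-b_Q|^k$. The theorem follows by Hölder's inequality.

To prove (6), we may assume $M>0$. Put $g=(b-b_S)/M$ on $\mathbb R^n$. Let $f_j$ be the functions of the lemma on $(S,dy/|S|)$, extended by zero.

**Lower bound.** For $x\in P$ put
$$R(x)=\frac1{|S|}\int_S|K(x-y)-1|\,(1+|g(y)|)^k\,dy .$$
By Fubini and (5), $\int_PR\le\frac14 18^{-k}|P|$. Hence $R\le\frac12 18^{-k}$ on at least half of $P$. At such a point $x$, write $K=1+(K-1)$. Apply the lemma with $z=g(x)$ to the first term, and use $|g(y)-g(x)|\le(1+|g(x)|)(1+|g(y)|)$ in the second. This gives
$$\frac{\max_j|Cf_j(x)|}{|S|M^k}\ \ge\ (1+|g(x)|)^k\bigl(18^{-k}-R(x)\bigr)\ \ge\ \tfrac12\,18^{-k}. \tag{7}$$

**Upper bound.** If $0\le f\le\chi_S$, expand it in binary as $f=\sum_{i\ge1}2^{-i}\chi_{E_i}$ with $E_i\subset S$. By dominated convergence, $Cf=\sum_i2^{-i}C\chi_{E_i}$ on $P$. Since $\sum_i i^22^{-i}=6$, condition (4) gives, for $t\ge B$,
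$$|\{x\in P:|Cf(x)|>6t\}|\le\sum_{i\ge1}\lambda_{E_i}(i^2t)\le 2B|P|/t .$$
Each $f_j$ is a combination of four such functions with coefficients of modulus one. Therefore
$$|\{x\in P:\max_j|Cf_j(x)|>24t\}|\le8(k+1)B|P|/t .$$
For $t=32(k+1)B$ the right side is $|P|/4$. So some point satisfying (7) also satisfies $\max_j|Cf_j(x)|\le768(k+1)B$. This proves (6). $\blacksquare$
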